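\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{corIntr}[thmIntr]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{QU}[lem]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}\newcommand{\bZ}{\mathbb Z}\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}\newcommand{\cI}{\mathcal I}\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}\newcommand{\cT}{\mathcal T}\newcommand{\fm}{\mathfrak m}
\newcommand{\sEnd}{\mathcal E\!nd\,}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\rk}{rk}

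\title[Triple planes and low genus $K3$ surfaces]{Triple planes and the degree of irrationality of low genus $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moretti and Rojas on projections of minimal degree of very general $K3$ surfaces of genus $7$, $9$, $11$ and $13$, including their description of the families of such projections. It uses neither derived categories nor theorems on singular curves on $K3$ surfaces. Maps of degree $3$ are controlled by a parity argument and the numerical relation satisfied by a triple plane. This also shows that in genus $13$ the minimal degree is exactly $4$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{degree of irrationality} $\irr(S)$ of a complex projective surface is the least degree of a dominant rational map $S\dashrightarrow\bP^2$. Allowing only the maps $\varphi_V$ defined by \emph{nets}, that is, by $3$-dimensional subspaces $V\subset H^0(L)$ for a fixed line bundle $L$, one obtains an invariant $\irr_L(S)\geq\irr(S)$. The nets of degree at most $d$ form the \emph{Brill--Noether locus} $W^2_d(S,L)$.

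Moretti \cite{Mor} studied these objects on $K3$ surfaces by attaching a stable rank $2$ bundle to each net, and settled the genera $g\leq6$. Moretti and Rojas \cite{MR} went up to genus $14$. Our purpose is to give a simpler proof of their main result, \cite[Theorem A]{MR}, in the following slightly stronger form. Write $\cM$ for the moduli space of stable rank $2$ bundles with $c_1=L$ and $c_2=\lfloor\frac{g+3}{2}\rfloor$.

\begin{thmIntr}\label{A}
Let $(S,L)$ be a polarized $K3$ surface of genus $g$ with $\Pic(S)=\bZ L$.
\begin{enumerate}[{\rm(1)}]
\item For $g=7$, one has $\irr_L(S)=4$ and $W^2_4(S,L)\cong S\times\cM$.
\item For $g=9$ and $(S,L)$ very general, one has $\irr_L(S)=4$. One irreducible component of $W^2_4(S,L)$ is a $\bP^1$-bundle over $\cM$. Another is a $2$-dimensional correspondence between $S$ and $\cM$, mapping onto both.
\item For $g=11$, one has $\irr_L(S)=4$, and one irreducible component of $W^2_4(S,L)$ is isomorphic to $\cM$.
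\item For $g=13$, one has $\irr_L(S)=4$ and $\dim W^2_4(S,L)\geq1$.
\end{enumerate}
\end{thmIntr}

In \cite{MR}, parts (3) and (4) need a further generality assumption. The equality in (4) is left open there \cite[Question 8.1]{MR}.

The same tools apply in even genus, where $\cM$ consists of one bundle $E$.

\begin{thmIntr}\label{B}
Let $(S,L)$ be a polarized $K3$ surface of genus $g\in\{8,10,12,14\}$ with $\Pic(S)=\bZ L$. Then $\irr_L(S)\leq4$, with equality for $g=8$. Moreover, $W^2_4(S,L)$ has:
\begin{enumerate}[{\rm(1)}]
\item for $g=8$, a component which is a $\bP^3$-bundle over $S$;
\item for $g=10$, a component isomorphic to $S^{[2]}$, and a component $Y$ with a bijective morphism $\bP(E)\to Y$, which is an isomorphism outside $W^2_3(S,L)$;
\item for $g=12$, a component isomorphic to $\bP^3$;
\item for $g=14$, a closed subvariety isomorphic to $S$.
\end{enumerate}
\end{thmIntr}

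This recovers the companion result \cite[Theorem B]{MR} except for two points. In genus $10$ we do not show that $\bP(E)\to Y$ is an isomorphism at nets of degree $3$, should there be any. In genus $14$ we do not reprove that the copy of $S$ is a whole component, a fact that \cite{MR} quotes from \cite{Mor}.

For $g\leq6$, any three independent sections of a bundle in $\cM$ give a map of degree at most $c_2\leq4$. Also, an upper bound for $\irr$ on the very general member of a family of $K3$ surfaces holds for all members \cite[Proposition C]{CS}. So, as in \cite{MR}, we obtain:

\begin{corIntr}
If a $K3$ surface $S$ has a polarization of genus at most $14$, then $\irr(S)\leq4$.
\end{corIntr}

The proof of Theorem \ref{A} in \cite{MR} rests on Bridgeland wall-crossing, isomorphisms between Hilbert schemes, twisted Fourier--Mukai transforms, theorems of Chen and of Galati--Knutsen on singular curves, and an analysis of base ideals in each genus. We replace these by two arguments.

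The first concerns a net of degree $3$ in odd genus $g\leq 13$. Let $m_1,\dots,m_N$ be the multiplicities of its base points. Following the discriminant of the kernel bundle through the blow-ups, we see that at most one $m_i$ is odd. Miranda's theory of triple covers then applies and gives
\[
\Big(\sum m_i-6\Big)^2+8N=33 .
\]
This excludes $g=7,11,13$ at once and leaves a single configuration for $g=9$. That one is ruled out by counting parameters for quartic surfaces.

The second argument describes the maps of degree $4$. For the sheaves we need, stability survives both extending by $E^\vee$ and dividing by $E^\vee$, for $E\in\cM$. Mukai's inequality $v^2\geq-2$ then computes all the relevant cohomology groups.

Several ingredients are borrowed. The kernel bundle and its degree formula are from \cite{Mor}. From \cite{MR} we take the families of nets in genus $g\leq12$, the auxiliary rigid bundles, and the idea of looking for a triple point on the quartic $\cM$ in genus $9$; no result of \cite{MR} is assumed. The lemma on extensions is Yoshioka's \cite{Y1,Y2}, and we include its proof. Miranda's formulas have served to classify triple planes before, for instance in \cite{FPV}.

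\medskip
\textbf{Structure of the paper.} Section \ref{prelim} contains the two arguments just described. Sections \ref{s7}--\ref{s13} prove the four parts of Theorem \ref{A}, and Section \ref{even} proves Theorem \ref{B}. Section \ref{final} records a question.

\section{Preliminaries}\label{prelim}

From now on $\Pic(S)=\bZ L$ and $L^2=2g-2$, with $7\leq g\leq14$. Stable means torsion-free and slope-stable. All loci carry their reduced structure, and $\bP(\cdot)$ is the space of lines.

\subsection{Moduli spaces}
The Mukai vector of a sheaf $F$ is $v(F)=(r,aL,b)=(\rk F,c_1(F),\chi(F)-\rk F)$, and $v^2=a^2L^2-2rb$. We use two standard facts, for $r>0$ coprime to $a$; see \cite{Muk} and \cite[Chapter 10]{Huy}.
\begin{enumerate}[(M1)]
\item The moduli space $\cM(v)$ of stable sheaves is nonempty if and only if $v^2\geq-2$. It is then smooth, projective and irreducible of dimension $v^2+2$.
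\item If $v^2=0$, then $\cM(v)$ is a $K3$ surface, and the Mukai vector of a quasi-universal family induces a Hodge isometry $\theta:v^\perp/\bZ v\to H^2(\cM(v),\bZ)$.
\end{enumerate}

For a stable rank $2$ bundle $E$ with $c_1=L$, (M1) gives
\[
\Delta(E):=4c_2(E)-c_1(E)^2=v(E)^2+8\geq6 .
\]
Put $\gamma=\lfloor g/2\rfloor$. The smallest possible $c_2$ is attained on $\cM=\cM(2,L,\gamma)$, so all members of $\cM$ are locally free. They have $\chi=\gamma+2$. For $g$ even $\cM$ is a point, and for $g$ odd it is a $K3$ surface of Picard rank one. Universal families exist \'etale locally. This is enough for us, since our constructions are unaffected by scalar automorphisms.

For $g=9$ the class $\theta(1,0,-2)$ has square $4$, so up to sign it is the ample generator $\hat L$ of $\Pic(\cM)$. By \cite{SD}, it embeds $\cM$ as a quartic in $\bP^3$.

\begin{lem}\label{constant}
For $g=9,11$, every morphism $S\to\cM$ or $\cM\to S$ is constant.
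\end{lem}
\begin{proof}
A nonconstant morphism between $K3$ surfaces of Picard rank one is finite. It is \'etale because the canonical bundles are trivial, so it is an isomorphism. For $g=9$ the Picard lattices differ. For $g=11$ we have $S=\cM(1,L,10)$ and $\cM=\cM(2,L,5)$. By \cite[Proposition 2.2]{HLOY}, for $r,b$ coprime with $rb=g-1$ the surface $\cM(r,L,b)$ determines the set $\{r,b\}$.
\end{proof}

\subsection{Stable extensions}
We say that a sheaf has \emph{level $k$} if it is stable of rank $2k+1$ with $c_1=-kL$. The sheaves of level $0$ are the ideals $\cI_\xi$ of finite subschemes. The next lemma is a form of \cite[Lemma 2.1]{Y1}, with the twisted degree of \cite[Section 2]{Y2}.

\begin{lem}\label{ext}
Let $E\in\cM$ and $k\geq0$.
\begin{enumerate}[{\rm(1)}]
\item If $F$ has level $k$ and $0\to E^\vee\to F'\to F\to0$ does not split, then $F'$ has level $k+1$.
\item If $F'$ has level $k+1$, every nonzero map $E^\vee\to F'$ is injective, with cokernel of level $k$.
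\end{enumerate}
\end{lem}
\begin{proof}
Put $\delta=r+2a$ for a sheaf of rank $r$ with $c_1=aL$. Then $\delta(E^\vee)=0$, and rank one subsheaves of $E^\vee$ have $\delta<0$. A torsion-free sheaf with $\delta=1$ is stable if and only if all its subsheaves of smaller rank have $\delta\leq0$.

(1) Let $K\subset F'$ have smaller rank and $\delta(K)\geq1$. Its image in $F$ must have $\delta=1$, hence finite colength. So $K\cap E^\vee$ has $\delta=0$ and rank at most one, and is zero. Thus there is a retraction $F'\to E^\vee$ outside a finite set. It extends over $S$ because $E^\vee$ is locally free, a contradiction.

(2) An image of rank one would have $\delta\geq1$, so the map is injective. The saturation of $E^\vee$ has $\delta\leq0$, so it agrees with $E^\vee$ in codimension one, hence everywhere. The cokernel is therefore torsion-free. It is stable because each of its subsheaves has the same $\delta$ as its preimage in $F'$.
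\end{proof}

Let $E'\in\cM$, and let $F$ have any level. Comparing slopes gives $\Hom(F,E'^\vee)=0$, that is, $h^2(E'\otimes F)=0$. By Serre duality $\Ext^1(F,E'^\vee)=H^1(E'\otimes F)^\vee$. An extension as in the lemma yields
\begin{equation}\label{seq}
0\to\Hom(E^\vee,E'^\vee)\to\Ext^1(F,E'^\vee)\to\Ext^1(F',E'^\vee),
\end{equation}
as well as an injection $\Hom(E^\vee,F')/\bC\hookrightarrow\Hom(E^\vee,F)$. So the lemma can be iterated. Extending by $j$ independent classes, or by nonzero classes for $j$ distinct bundles, raises the level by $j$. Dividing a sheaf of level $k\geq j$ by $j$ independent maps from $E^\vee$ lowers the level by $j$.

By Lemma \ref{ext}(1) and (M1),
\begin{equation}\label{van}
h^1(E\otimes F)=0\quad\text{if}\quad\big(v(F)+v(E^\vee)\big)^2=v(F)^2-2\chi(E\otimes F)+v(E)^2<-2 .
\end{equation}
For $F=\cI_\xi$ with $\xi$ of length $\ell$, the condition reads $3(\gamma+1-\ell)>g$. Hence
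\begin{equation}\label{vanideal}
h^1(E\otimes\cI_\xi)=0\quad\text{if $\ell\leq1$, or if $(g,\ell)=(8,2),(10,2),(14,3)$.}
\end{equation}

\begin{prop}\label{jump}
Let $(g,\ell)=(9,2)$, $(12,3)$ or $(13,3)$, and put
\[
R=\{(E,\xi)\in\cM\times S^{[\ell]}\mid h^0(E\otimes\cI_\xi)\geq3\}.
\]
Then $h^0(E\otimes\cI_\xi)=3$ on $R$, and $R\to S^{[\ell]}$ is injective. In the three cases $R$ is, respectively, a $\bP^1$-bundle over $\cM$, a $\bP^3$, and a $\bP^1$-bundle over the product of $\cM$ with a $K3$ surface.
\end{prop}
\begin{proof}
Here $\chi(E\otimes\cI_\xi)=2$, so $(E,\xi)\in R$ if and only if there is a nonsplit extension $0\to E^\vee\to F\to\cI_\xi\to0$. By Lemma \ref{ext}, such extensions are the same as nonzero maps $E^\vee\to F$ with $F\in\cM':=\cM(3,-L,\gamma+1-\ell)$.

In the three cases $v(F)^2=-2,-2,0$ and $\chi(E\otimes F)=2,4,2$. By \eqref{van}, $h^1(E'\otimes F)=0$ for all $E'\in\cM$. So the spaces $\bP\Hom(E^\vee,F)$ form a projective bundle over $\cM\times\cM'$, which maps onto $R$. By \eqref{seq}, $h^1(E'\otimes\cI_\xi)$ is $1$ for $E'=E$ and $0$ otherwise. This proves the first two claims. It also shows that the extension is unique up to scalar and exists in families locally on $R$, which gives the inverse morphism.
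\end{proof}

\subsection{Brill--Noether loci}
We recall the correspondence of \cite{Mor}. All curves in $|L|$ are integral, so a net $V$ has finite base locus, and $\varphi_V$ is dominant and contracts no curve of $S$. The kernel $E^\vee$ of $V\otimes\cO_S\to L$ is a rank $2$ bundle with $c_1=-L$ and no sections, hence stable. Dualizing gives $U:=V^\vee\subset H^0(E)$.

Conversely, let $E$ be a stable rank $2$ bundle with $c_1=L$, and let $U\subset H^0(E)$ have dimension $3$. No rank one subsheaf of $E$ has two independent sections, so $V=\bigwedge^2U$ embeds in $H^0(L)$. Its kernel bundle is $E^\vee$. We identify $V$ with the pair $(E,U)$.

Outside the base locus $E=\varphi_V^*T_{\bP^2}(-1)$, and there the zero scheme $Z(s)$ of $s\in U$ is the fibre over $[s]$. Let $Z(U)$ be the scheme of common zeros of $U$. For $p\in Z(U)$, let $f_p$ be the length at $p$ of $Z(s)$ for general $s\in U$. A general $s$ vanishes at no base point outside $Z(U)$, so
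\begin{equation}\label{deg}
\deg\varphi_V=c_2(E)-\sum_{p\in Z(U)}f_p .
\end{equation}

For a line $w$ in the fibre $E(p)$, let $E_w\subset E$ be the sheaf of sections $s$ with $s(p)=0$ and $d_ps(T_pS)\subset w$. In a suitable frame $E_w=\fm_pe_1\oplus\fm_p^2e_2$, so it has colength $4$. If $U\subset H^0(E_w)$, then $f_p\geq2$ and every curve of the net has multiplicity at least $3$ at $p$. The following weak form of \cite[Lemma 2.4]{MR} is all the local algebra we need.

\begin{lem}\label{local}
If $f_p$ exceeds the length of $Z(U)$ at $p$, then $U\subset H^0(E_w)$ for some line $w\subset E(p)$.
\end{lem}
\begin{proof}
Let $J$ be the ideal of $Z(U)$ at $p$. If $J\subset\fm_p^2$, any $w$ will do. Otherwise $J=(x,y^k)$ in suitable coordinates, and each $s\in U$ defines a $2\times2$ matrix in $E(p)\otimes J/\fm_pJ$. None of these is invertible, for then $Z(s)=Z(U)$ at $p$ by Nakayama's lemma. A linear space of singular $2\times2$ matrices lies either in $w\otimes J/\fm_pJ$ for a line $w$, or in $E(p)\otimes j$ for a line $j$. The second case is impossible because the coordinates of the sections generate $J$.
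\end{proof}

As in \cite{MR}, the scheme $W^2_d(S,L)$ is the disjoint union, over the values of $c_2(E)$, of the loci of pairs $(E,U)$ of degree at most $d$ in the relative Grassmannians. Let $W\subset W^2_4(S,L)$ be the open and closed part where $E\in\cM$, and put $n=\lfloor\frac{g+3}2\rfloor-4$. Consider the projective schemes
\begin{align*}
\cG&=\{(E,U,\xi)\mid(E,U)\in W,\ \xi\in S^{[n]},\ U\subset H^0(E\otimes\cI_\xi)\},\\
\widetilde Y&=\{(E,U,p,w)\mid(E,U)\in W,\ U\subset H^0(E_w)\},
\end{align*}
and let $A$ and $Y$ be their images in $W$. By \eqref{deg}, for $E\in\cM$ the condition $(E,U)\in W$ is automatic in the first line, and also in the second if $n\leq2$. Lemma \ref{local} gives
\begin{equation}\label{union}
W=A\cup Y .
\end{equation}

\begin{lem}\label{comp}
\begin{enumerate}[{\rm(1)}]
\item If $A$ is irreducible and contains a net of degree $4$ for which $Z(U)$ has $n$ distinct points, then $A$ is an irreducible component of $W$.
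\item If $Z(U)$ has length exactly $n$ everywhere on $A$, then $\cG\cong A$. This holds if $\irr_L(S)\geq4$.
\item If $n=2$, then $\widetilde Y\to Y$ is an isomorphism over the nets of degree $4$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Such a net has all $f_p=1$, so it is not in $Y$. Now use \eqref{union}.

(2) The schemes $Z(U)$ form a flat family over the reduced base $A$. This gives the inverse of $\cG\to A$.

(3) Let $U\subset H^0(E_w)$ have degree $4$. Then $Z(U)$ is supported at $p$ and $f_p=2$. So a general $s\in U$ equals $(x,y^2)$ in suitable coordinates and frame. For $w=\langle e_1+te_2\rangle$, the condition $s\in E_w$ reads $x=y^2=0$ and $2y\,dy=t\,dx$. These equations define a reduced point. A proper morphism whose fibres are reduced points is a closed immersion.
\end{proof}

Finally we compare $E_w$ with subschemes of length two. Let $E\in\cM$, and let $\xi_\tau\in S^{[2]}$ be defined by a line $\tau\subset T_pS$. Consider the condition
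\begin{equation}\label{dagger}
d_ps(\tau)\subset w\quad\text{for all }s\in H^0(E\otimes\cI_p).
\end{equation}
Since $h^1(E\otimes\cI_p)=0$, the groups $H^1(E\otimes\cI_{\xi_\tau})$ and $H^1(E_w)$ are the cokernels of
\begin{equation}\label{twomaps}
H^0(E\otimes\cI_p)\to\Hom(\tau,E(p))\quad\text{and}\quad H^0(E\otimes\cI_p)\to\Hom(T_pS,E(p)/w).
\end{equation}
The first group is nonzero exactly when \eqref{dagger} holds for some $w$. The second is nonzero exactly when it holds for some $\tau$.

\subsection{Projections of degree three}
Let $(E,U)$ be a net of degree $d$. Resolve it by successive blow-ups of base points, $X=X_N\to\dots\to X_0=S$. Let $m_1,\dots,m_N\geq1$ be the multiplicities, and let $C_1,\dots,C_N$ be the total transforms of the exceptional curves. The pullback of a line is $H=L-\sum m_iC_i$, and $K_X=\sum C_i$. Hence
\[
\sum m_i^2=2g-2-d,\qquad K_X\cdot H=\sum m_i,\qquad K_X^2=-N .
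\]
The next lemma refines the inequality $\Delta(E)\leq3d$ of \cite[Corollary 2.3]{MR}.

\begin{lem}\label{parity}
The number of odd multiplicities $m_i$ is at most $3d-\Delta(E)$.
\end{lem}
\begin{proof}
Let $E_i^\vee$ be the kernel bundle of the moving part of the net on $X_i$. Then $E_0=E$. Also $c_1(E_N)=H$ and $c_2(E_N)=H^2=d$, so $\Delta(E_N)=3d$.

Let $\sigma:X_i\to X_{i-1}$ be one of the blow-ups. The sheaf $\sigma_*\sEnd E_i$ is torsion-free and agrees with $\sEnd E_{i-1}$ outside a point, so it is a subsheaf of finite colength. Since $R^1\sigma_*$ has finite support, we get $\chi(\sEnd E_i)\leq\chi(\sEnd E_{i-1})$. By Riemann--Roch, $\chi(\sEnd E_i)=8-\Delta(E_i)$. So $\Delta(E_i)-\Delta(E_{i-1})\geq0$. This difference is congruent to $m_i^2$ modulo $4$, so it is positive when $m_i$ is odd.
\end{proof}

We use the structure theorem for triple covers (\cite{Mir}, \cite[Theorem 3.4]{CE}). Let $f:\bar X\to\bP^2$ be finite of degree $3$, with $\bar X$ a normal Gorenstein surface, and write $f_*\cO_{\bar X}=\cO\oplus\cT^\vee$. Then $\bar X$ embeds in the $\bP^1$-bundle $\operatorname{Proj}\Sym\cT$ as a divisor in $|\cO(3)\otimes\det\cT^{-1}|$.

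Put $a=c_1(\cT)$, $b=c_2(\cT)$, $K=K_{\bar X}$ and $H=f^*\cO_{\bP^2}(1)$. By adjunction the tautological class restricts to $K+3H$. Therefore
\[
(K+3H)\cdot H=2a,\qquad(K+3H)^2=2a^2-3b,\qquad\chi(\cO_{\bar X})=3+\tfrac12a(a-3)-b .
\]
Eliminating $a$ and $b$, we obtain
\begin{equation}\label{miranda}
(K\cdot H-6)^2-8K^2=81-24\chi(\cO_{\bar X}).
\end{equation}

\begin{prop}\label{three}
Let $g\in\{7,9,11,13\}$, and let $(E,U)$ be a net of degree $d\leq3$. Then $g=9$, $E\in\cM$, and $Z(U)$ has length $3$.
\end{prop}
\begin{proof}
Since $g$ is odd, $\Delta(E)\geq6$ is a multiple of $4$. By Lemma \ref{parity}, $d=3$, $\Delta(E)=8$, and at most one $m_i$ is odd. In particular $E\in\cM$ and $9\leq\sum m_i^2=2g-5\leq21$.

An irreducible curve contracted by $X\to\bP^2$ is exceptional over $S$. So it is a smooth rational curve of class $C_i-\sum_{j\in I}C_j$, with $m_i=\sum_{j\in I}m_j$. This relation has an even number of odd terms, hence none. If $|I|\geq2$, then $\sum m_i^2\geq16+4+4$, which is too large. So only $(-2)$-curves are contracted. The Stein factorization $\bar X$ therefore has rational double points, and $X\to\bar X$ is crepant.

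With $k=\sum m_i$, formula \eqref{miranda} becomes $(k-6)^2+8N=33$. Its solutions are
\[
(N,k)=(1,1),\ (1,11),\ (3,3),\ (3,9),\ (4,5),\ (4,7).
\]
The bounds on $\sum m_i^2$ exclude $(1,1)$, $(1,11)$ and $(3,9)$. At most one $m_i$ equals $1$, so $k\geq2N-1$. This leaves $(4,7)$, with multiplicities $(2,2,2,1)$, and then $g=9$. No multiplicity is $3$ or more, so by Lemma \ref{local} the length of $Z(U)$ is $\sum f_p=6-3$.
\end{proof}

\section{Genus 7}\label{s7}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Proposition \ref{three} gives $\irr_L(S)\geq4$. Here $n=1$, so $W=A$ by \eqref{deg}. By \eqref{vanideal}, $h^0(E\otimes\cI_p)=3$ for all $(p,E)\in S\times\cM$. Hence $W\cong\cG\cong S\times\cM$ by Lemma \ref{comp}(2).

It remains to exclude nets of degree $4$ with $E\notin\cM$. By Lemma \ref{parity}, such a net has $c_2(E)=6$, so $v(E)=(2,L,2)$ and $h^0(E)\geq4$. Since $\sum m_i^2=8$, no multiplicity is $3$ or more. So $Z(U)$ has length $2$ by Lemma \ref{local}. Enlarge $U$ to a $4$-dimensional space $U'\subset H^0(E)$. On $Z(U)$ the image of $U'\otimes\cO_S\to E$ is generated by one section, so the cokernel of this map has finite length $\ell\geq2$. The kernel is a rank $2$ bundle with $c_1=-L$ and no sections, hence stable. But its Mukai vector $(2,-L,2+\ell)$ has square at most $-4$, contradicting (M1).
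\end{proof}

\section{Genus 9}\label{s9}

\subsection{There are no maps of degree 3}
For $\xi\in S^{[3]}$, put $\Theta_\xi=\{E\in\cM\mid h^0(E\otimes\cI_\xi)\neq0\}$. The following lemma is contained in the work of Markushevich \cite{Mar} and Sawon \cite{Saw}. We give a direct proof.

\begin{lem}\label{theta}
The locus $\Theta_\xi$ is a plane section of the quartic $\cM$, with multiplicity at least $h^0(E\otimes\cI_\xi)$ at $E$. The map $\xi\mapsto\Theta_\xi$ is a morphism $S^{[3]}\to|\hat L|$.
\end{lem}
\begin{proof}
We have $\chi(E\otimes\cI_\xi)=h^2(E\otimes\cI_\xi)=0$. So, locally on $\cM\times S^{[3]}$, the groups $H^0$ and $H^1$ are the kernel and cokernel of a square matrix. Its determinant vanishes to order at least the corank. If $\Theta_\xi\neq\cM$, the determinant cuts out a divisor on $\cM$, of class $\pm\theta(v(\cI_\xi))=\hat L$ by Grothendieck--Riemann--Roch. So it suffices to show that $\Theta_\xi\neq\cM$.

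Suppose that $\Ext^1(\cI_\xi,E^\vee)\neq0$ for all $E\in\cM$. Choosing nonzero classes over a variety \'etale over $\cM^4$, we get an $8$-dimensional family of extensions
\[
0\to E_1^\vee\oplus\dots\oplus E_4^\vee\to F\to\cI_\xi\to0
\]
with the $E_i$ distinct. Each $F$ has level $4$ and $v(F)^2=4$, so it moves in a $6$-dimensional moduli space. Hence a general quadruple can be moved while $F$ stays fixed.

For $i\neq j$, stability and Riemann--Roch give $\Ext^1(E_i,E_j)=0$. So small deformations of $\bigoplus E_i^\vee$ are again sums of this kind. Taking kernels therefore defines a nonconstant morphism from an open subset of the vector space $\Hom(F,\cI_\xi)$ to $\Sym^4\cM$, whose image contains the given general point. So $\Sym^4\cM$ is uniruled. This is absurd, since $\cM^{[4]}$ has trivial canonical bundle.
\end{proof}

\begin{prop}\label{nine}
If $(S,L)$ is very general of genus $9$, then $\irr_L(S)\geq4$.
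\end{prop}
\begin{proof}
By Proposition \ref{three} and Lemma \ref{theta}, a net of degree at most $3$ gives a plane section of $\cM$ with a point of multiplicity at least $3$. A point in a plane of $\bP^3$ depends on $5$ parameters, and a triple point there imposes $6$ linear conditions on quartics. So such quartics depend on at most $18$ moduli. By (M2), the rational transcendental Hodge structures of $S$ and $\cM$ are isometric. There are countably many rational isometries, so the period of $S$ lies in a countable union of analytic subsets of dimension at most $18$. The period domain has dimension $19$. Since the existence of a net of degree at most $3$ is a constructible condition, it fails for very general $(S,L)$.
\end{proof}

\subsection{The two components}
Assume that $\irr_L(S)\geq4$. Here $n=2$. By Proposition \ref{jump} and Lemma \ref{comp}(2), $A\cong R$ is a $\bP^1$-bundle over $\cM$ which injects into $S^{[2]}$. In particular $\irr_L(S)=4$. Let $\bP^1_E$ be the fibre over $E$. Let $B=\bP(T_S)\subset S^{[2]}$ be the divisor of nonreduced subschemes, and let $R_B$ be its preimage in $R$.

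\begin{lem}\label{RB}
The locus $R_B$ has pure dimension $2$, maps onto $\cM$, and is isomorphic to $Y$.
\end{lem}
\begin{proof}
Let $F$ be the point of $\cM(3,-L,3)$, and let $\mathcal Z\subset S\times\bP^1_E$ be the universal subscheme. There is an exact sequence
\[
0\to E^\vee\boxtimes\cO(-3)\to F\boxtimes\cO(-2)\to\cI_{\mathcal Z}\to0,
\]
where the twists are fixed by $\det\cI_{\mathcal Z}=\cO$. As $\chi(F)=\chi(E^\vee)=6$, the direct image of $\cO_{\mathcal Z}$ on $\bP^1_E$ has degree $12-18=-6$. The divisor $B$ is cut out by the discriminant of the universal double cover, so $B\cdot\bP^1_E=12$. On the other hand $B\cdot\bP(T_pS)=-2$. So every $\bP^1_E$ meets $B$, and none is a fibre of $B\to S$. Since $S$ is not uniruled, the curves $\bP^1_E$ cannot cover $B$. Thus $R_B\neq R$, which proves the first two claims.

Now consider the maps \eqref{twomaps}, whose source has dimension $4$. For $(E,\xi_\tau)\in R_B$ the first has rank one, so \eqref{dagger} holds for a unique $w$. For $(E,U,p,w)\in\widetilde Y$ the second has rank at most one. It is nonzero, since otherwise $\bP^1_E=\bP(T_pS)$. So $U=H^0(E_w)$, and \eqref{dagger} holds for a unique $\tau$. The ranks being constant, $\tau\mapsto w$ and $w\mapsto\tau$ are mutually inverse morphisms. Hence $R_B\cong\widetilde Y$, and $\widetilde Y\cong Y$ by Lemma \ref{comp}(3).
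\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Since $\dim A=3$ and $\dim Y=2$, the locus $A$ is a component of $W$ by \eqref{union}. Let $Y_0$ be a component of $Y\cong R_B$ that maps onto $\cM$. It also maps onto $S$, by $(E,\xi_\tau)\mapsto p$. Otherwise, as it injects into $\bP(T_S)$, it would be birationally ruled and $\cM$ would be uniruled. It remains to show that $Y_0\not\subset A$. Here we follow the idea of \cite[Section 4.3]{MR}.

We claim that $h^0(E\otimes\cI_p^2)\leq1$ at a general point of $Y_0$. If not, then along $Y_0$ the plane section attached to $\cI_p^2$ by Lemma \ref{theta} is singular at $E$. The resulting morphism $S\to|\hat L|$ then has the dual surface of $\cM$ as its image. The Gauss map of $\cM$ is finite and birational, so it is the normalization of the dual surface. We get a surjective morphism $S\to\cM$, contradicting Lemma \ref{constant}.

At such a general point, $d_p:U\to\Hom(T_pS,w)$ is onto, so $Z(U)$ is reduced at $p$. It has no other point, because $f_p\geq2$ and the degree is $4$. So $Z(U)$ has length one and $(E,U)\notin A$.

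Note also that at this point the image of $H^0(E\otimes\cI_p)$ in $\Hom(T_pS,E(p))$ is a hyperplane, which determines $\tau$ and $w$. So $Y_0$ maps birationally onto its image in $S\times\cM$.
\end{proof}

\section{Genus 11}\label{s11}

Here $n=3$, and $\chi(E\otimes\cI_\xi)=1$ for $E\in\cM$ and $\xi\in S^{[3]}$. Since $v(E)^2=0$, extending a sheaf by $E^\vee$ does not change its value of $\chi(E\otimes-)$.

\begin{prop}\label{eleven}
For each $E\in\cM$, exactly one $\xi_E\in S^{[3]}$ satisfies $h^0(E\otimes\cI_{\xi_E})\geq3$, and equality holds. The map $E\mapsto\xi_E$ is an injective morphism.
\end{prop}
\begin{proof}
The vector $(7,-3L,13)=(1,0,-2)+3v(E^\vee)$ has square $-2$, so it belongs to a unique stable sheaf $G$, of level $3$. By \eqref{van}, $h^1(E'\otimes G)=0$ and $h^0(E'\otimes G)=1$ for all $E'\in\cM$. So $P_E=G/E^\vee$ is a well-defined sheaf of level $2$. By \eqref{seq}, $h^1(E'\otimes P_E)$ is $1$ for $E'=E$ and $0$ otherwise. Hence $h^0(E\otimes P_E)=2$, and we define $\xi_E$ by
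\[
0\to(E^\vee)^{\oplus2}\to P_E\to\cI_{\xi_E}\to0 .
\]
The dimensions involved are constant, so $E\mapsto\xi_E$ is a morphism. Applying $\Hom(-,E'^\vee)$, we see that $h^1(E'\otimes\cI_{\xi_E})$ is at least $2$ for $E'=E$ and is $0$ otherwise. This gives existence and injectivity.

Conversely, let $h^0(E\otimes\cI_\xi)\geq3$. Two independent classes define an extension $P$ of $\cI_\xi$ by $(E^\vee)^{\oplus2}$, of level $2$. Since $h^0(E\otimes P)\geq2>\chi(E\otimes P)$, there is a nonsplit extension of $P$ by $E^\vee$. It must be $G$. So $P=P_E$ and $\xi=\xi_E$. Finally, three independent classes would embed $(E^\vee)^{\oplus3}$ in $G$, which is impossible. So $h^0(E\otimes\cI_\xi)=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
Propositions \ref{three} and \ref{eleven} give $\irr_L(S)=4$, and Lemma \ref{comp}(2) gives $A\cong\cG\cong\cM$. By Lemma \ref{comp}(1), it suffices to find one reduced $\xi_E$.

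If there is none, the cycle of $\xi_E$ can be written uniquely as $2p_E+q_E$. The map $E\mapsto(p_E,q_E)$ has closed graph, so it is a morphism because $\cM$ is normal. It is constant by Lemma \ref{constant}. Then $\cM$ injects into a fibre of $S^{[3]}\to\Sym^3S$. This is impossible, since these fibres are rational of dimension at most $2$.
\end{proof}

\section{Genus 13}\label{s13}

Here $c_2(E)=8$ for $E\in\cM$. If $U\subset H^0(E\otimes\cI_p^2)$, then $f_p\geq4$, so the net has degree at most $4$. Nets of this form appear in \cite{Mor}. We show that they exist along a curve of points $p$.

\begin{proof}[Proof of Theorem \ref{A}(4)]
By Proposition \ref{jump}, the image of $R$ in $S^{[3]}$ is an irreducible divisor $D$. Let $\iota:S\to S^{[3]}$ send $p$ to the subscheme with ideal $\cI_p^2$. We claim that $\iota^{-1}(D)$ contains a curve. This is clear if $D$ is the divisor $B$ of nonreduced subschemes, so assume $D\neq B$.

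The group $\Pic(S^{[3]})$ is generated by the class $\widetilde L$ induced by $L$ through $\Sym^3S$, and by $c_1(\cO_S^{[3]})=-B/2$. We have $\iota^*\widetilde L=3L$. Also $\iota^*B=0$, since $\iota^*\cO_S^{[3]}$ is an extension of $\cO_S$ by $\Omega_S$. The divisor $B$ is covered by curves on which it is negative, so $D$ is not proportional to $B$. Hence $\iota^*\cO(D)$ is nontrivial, which proves the claim.

For each $p\in\iota^{-1}(D)$ there is $E\in\cM$ with $h^0(E\otimes\cI_p^2)=3$. This gives a point of $W$ with $p\in Z(U)$. Each $Z(U)$ is finite, so $W$ is infinite and $\dim W\geq1$. With Proposition \ref{three}, we get $\irr_L(S)=4$.
\end{proof}

\section{Even genera}\label{even}

We prove Theorem \ref{B}. Now $\cM=\{E\}$. Every net has degree at least $3$, because $S$ is irrational and has no involution \cite[Corollary 15.2.12]{Huy}.

\subsection{Genus 8}
By Lemma \ref{parity}, a net of degree $3$ has bundle $E$, so $\sum f_p=2$. By Lemma \ref{local}, $U$ lies in $H^0(E\otimes\cI_\xi)$ with $\xi\in S^{[2]}$, or in some $H^0(E_w)$. Both spaces have dimension $2$, by \eqref{vanideal} and \eqref{dagger}. So $\irr_L(S)\geq4$. As $n=1$ and $h^0(E\otimes\cI_p)=4$, the locus $W=A\cong\cG$ is a $\bP^3$-bundle over $S$.

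\subsection{Genus 10}
By \eqref{vanideal} and \eqref{dagger}, $\cG=S^{[2]}$ and $\widetilde Y=\bP(E)$. A subscheme $\xi$ of length $3$ with $h^0(E\otimes\cI_\xi)\geq3$ would give a sheaf of level $2$ with vector $(5,-2L,8)$, of square $-8$. So $A\cong S^{[2]}$ by Lemma \ref{comp}(2), and $A$ is a component by \eqref{union}. The map $\bP(E)\to Y$ is bijective, since two preimages of one net would force $\sum f_p\geq4$. By Lemma \ref{comp}(3), it remains to show that $Y\not\subset A$.

Otherwise we get an injective morphism $\bP(E)\to S^{[2]}$, sending $(p,w)$ to a subscheme with cycle $p+q(p,w)$. If $q$ is constant on the fibres of $\bP(E)$, injectivity forces $q=p$ and $\bP(E)\cong\bP(T_S)$. If not, the image of $q$ is a rational curve, since $S$ is not uniruled. Then $q$ lifts to a morphism $\bP(E)\to\bP^1$ of degree one on the fibres, so $\bP(E)$ is trivial. In both cases $c_1(E)$ is divisible by $2$, a contradiction.

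\subsection{Genus 12}
By Proposition \ref{jump}, $\cG=\bP^3$. A subscheme $\xi$ of length $4$ with $h^0(E\otimes\cI_\xi)\geq3$ would give a sheaf of level $3$ with vector $(7,-3L,15)$, of square $-12$. So $A\cong\bP^3$, and we must show that $A\not\subset Y$.

Otherwise a general $\xi\in\bP^3\subset S^{[3]}$ has a distinguished point: its nonreduced point if it has one, and else the unique point with $f_p\geq2$. So a component of the universal subscheme is finite and birational over $\bP^3$. It defines a morphism $\bP^3\to S$, necessarily constant. The residual cycles define a morphism $\bP^3\to\Sym^2S$. This is nonconstant, as the fibres of $S^{[3]}\to\Sym^3S$ have dimension at most $2$, and hence it is finite. The symplectic form of $S^{[2]}$ then pulls back to a nonzero holomorphic form on $\bP^3$, which is absurd.

\subsection{Genus 14}
By \eqref{vanideal}, $U_p=H^0(E\otimes\cI_p^2)$ has dimension $3$ for every $p$. Since $c_2(E)=8$ and $f_p\geq4$, we get a morphism $S\to W$. It is injective because $\sum f_p\leq5$. If its differential killed $\partial_y$ at $p$, all coordinates of sections of $U_p$ would lie in $(x^2)+\fm_p^3$, giving $f_p\geq6$. So it is a closed immersion. \qed

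\section{Final comments}\label{final}

The solution $(N,k)=(4,7)$ of Proposition \ref{three} also fits the multiplicities $(3,2,1,1)$ in genus $10$ and $(4,1,1,1)$ in genus $12$. Both satisfy Lemma \ref{parity}, so our numerical argument does not exclude them.

\begin{QU}
Do nets of degree $3$ with these multiplicities exist on $K3$ surfaces of Picard rank one? Are they absent from the very general surface, as in genus $9$?
\end{QU}

\end{document}
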